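# Sampling Latin Rectangles and Edge Colorings with No Spare Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known polynomial-time algorithms for sampling edge colorings of general graphs need about $2\Delta$ colors, where $\Delta$ is the maximum degree. This paper shows that $\Delta$ colors suffice when no vertex has many neighbors of high degree.

First, suppose that every vertex has at most $h$ neighbors of degree greater than $h$. For every $q\ge\max\{\Delta,\,C(h+\log n)\}$, where $C$ is an absolute constant, we sample an exactly uniform proper $q$-edge-coloring in expected polynomial time. We also give an FPRAS for the number of colorings. This covers power law networks whose largest degree has its usual order of magnitude.

Second, we sample an exactly uniform $k\times n$ Latin rectangle in expected polynomial time for all $k\le n/7$. The best earlier result known to us, due to McKay and Wormald (1991), requires $k=o(n^{1/3})$.

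## 1 Introduction

A power law network has some vertices of very large degree, but it has few of them. Brach, Cygan, Łącki and Sankowski [2] turned this observation into a worst-case tool. They impose a deterministic bound on the number of high-degree vertices, or of high-degree neighbors of a vertex, and then treat the two sides of a degree threshold by different methods. This gives faster algorithms for triangles, cliques and matrix problems.

We apply the same idea to a question they do not consider: generating a uniformly random proper edge coloring. The question is hardest when the number of colors $q$ equals $\Delta$. A vertex of degree $\Delta$ then uses every color, so none of its edges can be recolored alone. In general it is even NP-complete to decide whether a coloring exists [10]. The classical special case is the Latin rectangle. A $k\times n$ Latin rectangle is a coloring of the edges of $K_{k,n}$ with $n$ colors, so it has no spare color.

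Splitting the vertices by degree separates the tight constraints from the loose ones. At a high-degree vertex, the colors form essentially a permutation, and we resample it in one step. These permutations interact mainly through low-degree vertices, where almost all colors are free. We prove that the interaction is weak enough for rapid mixing.

### 1.1 Our Results and Related Work

**Edge Colorings.** Jerrum's coupling [12] samples edge colorings with about $4\Delta$ colors. This was reduced to $\frac{11}{3}\Delta$ by Vigoda [17], to $(\frac{10}{3}+\varepsilon)\Delta$ by Abdolazimi, Liu and Oveis Gharan [1], and to $(2+o(1))\Delta$ by Wang, Zhang and Zhang [19]. On trees, single-edge updates mix rapidly with $\Delta+1$ colors [4]; see also [3].

We call a graph *$h$-split* if every vertex has at most $h$ neighbors of degree greater than $h$. For such graphs and every $q\ge\max\{\Delta,C(h+\log n)\}$, Theorem 5.4 gives an exact sampler and a fully polynomial randomized approximation scheme (FPRAS). For example, it applies with $q=\Delta$ to every bipartite graph with $\Delta\ge 2C\log n$ in which one side has degrees at most $\Delta/(2C)$.

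**Latin Rectangles.** McKay and Wormald [16] generate uniform $k\times n$ Latin rectangles in expected time $O(nk^3)$ for $k=o(n^{1/3})$. Godsil and McKay [7] enumerate them asymptotically for $k=o(n^{6/7})$, but this does not give a sampler with arbitrarily small error. Jacobson and Matthews [11] introduced a Markov chain on Latin squares, for which we know no polynomial mixing bound. Results on 0/1 matrices with fixed margins, such as [5], sample the set of symbols in each column but not their division into rows.

Theorem 4.4 shows that for $k\le n/7$, resampling one random row at a time mixes in $O(k\log n)$ steps. This yields an exact sampler. To our knowledge, it is the first polynomial-time sampler for a number of rows linear in $n$.

**Power Law Networks.** A power law bounded graph with exponent $\alpha$ and constant shift is $O(n^{1/\alpha})$-split. Degrees drawn independently from a power law with $\alpha>2$ have a maximum of order $n^{1/(\alpha-1)}$, which is polynomially larger. For such networks every $q\ge\Delta$ is covered (Corollary 5.5).

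**Borrowed Ideas.** The degree split comes from [2], and our hypothesis is modeled on the PLB neighborhoods defined there. We also use:

- coupling with the stationary distribution, due to Hayes and Vigoda [9];
- recursive coupling, in the spirit of Goldberg, Martin and Paterson [8];
- random flips of two-colored components, as in [18];
- the passage from rapid mixing to exact sampling, see [6];
- the reduction from counting to sampling [14].

The new parts are the Markov chain of Section 5 and the contraction estimates of Sections 4 and 5.

We do not settle the case of Latin squares, nor that of arbitrary graphs with fewer than $2\Delta$ colors. We have not optimized $C$ or the polynomial running times.

**Organization of the Paper.** Section 2 collects the sampling tools. Section 3 defines $h$-split graphs and proves their basic properties. Section 4 studies permutations with few forbidden pairs and deduces the result on Latin rectangles. Section 5 treats edge colorings.

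## 2 Preliminaries

Graphs are simple, with $n$ vertices, $m$ edges and maximum degree $\Delta$. A *coloring* is a proper edge coloring with colors from $[q]=\{1,\dots,q\}$, where $q\ge\Delta$. A vertex *sees* a color if one of its edges has that color. Logarithms are natural.

Let $\mu,\nu$ be distributions on functions with the same finite domain. We write $W(\mu,\nu)$ for the minimum, over all couplings, of the expected number of arguments on which the two functions differ. This distance satisfies the triangle inequality. It is also convex: if $\nu$ is a mixture of distributions $\nu_j$, then $W(\mu,\nu)\le\max_jW(\mu,\nu_j)$.

A Markov chain *mixes in $T$ steps* if, from every state, its law after $T$ steps is within total variation distance $1/4$ of the stationary distribution. The distance after $\ell T$ steps is then at most $2^{-\ell}$ [15, Section 4.5].

**Lemma 2.1.** *Consider a Markov chain on a set $\Omega$ with $|\Omega|\le2^s$ and uniform stationary distribution. Suppose that one state is given, that a step can be simulated in expected time $\mathrm{poly}(s)$, and that the chain mixes in $\mathrm{poly}(s)$ steps. Suppose also that $\Omega$ and the rational transition matrix can be computed in time $2^{\mathrm{poly}(s)}$. Then an exactly uniform element of $\Omega$ can be sampled in expected time $\mathrm{poly}(s)$.*

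*Proof.* Let $\pi$ be the uniform distribution and let the chain mix in $T$ steps. For $\ell>s$, let $\nu$ be its law after $\ell T$ steps from the given state, and put $\eta=2^{s-\ell}$. Then $\nu\le(1+\eta)\pi$ pointwise, so $(1-\eta)\nu\le\pi$.

With probability $1-\eta$, run the chain for $\ell T$ steps and output its state. Otherwise compute $\nu$ exactly by matrix multiplication, and sample from $(\pi-(1-\eta)\nu)/\eta$. The output has law $\pi$.

The second branch takes expected time $2^{p(s)}\mathrm{poly}(\ell)$ for some polynomial $p$ that does not depend on $\ell$. Take $\ell=s+p(s)$. ∎

We use one further result from the literature.

**Theorem 2.2** (Jerrum and Sinclair [13], analyzing a chain of Broder). *Let a bipartite graph have $N$ vertices on each side and minimum degree at least $N/2$. There is a Markov chain on its matchings of size $N$ or $N-1$ that has uniform stationary distribution and mixes in $\mathrm{poly}(N)$ steps. Its steps and its rational transition probabilities can be computed in polynomial time. Perfect matchings form at least a $1/(N^2+1)$ fraction of its states.*

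By Lemma 2.1 and rejection, an exactly uniform perfect matching of such a graph can be sampled in expected polynomial time.

## 3 Graphs with Few Heavy Neighbors

**Definition 3.1.** Let $h\ge1$ be an integer. A vertex is *heavy* if its degree exceeds $h$, and *light* otherwise. A graph is *$h$-split* if every vertex has at most $h$ heavy neighbors.

Every subgraph of an $h$-split graph is $h$-split. An edge with one heavy and one light end is *mixed*, and every other edge is *plain*. The *star* of a heavy vertex is the set of its mixed edges. The stars partition the mixed edges. In an $h$-split graph, every vertex lies on at most $h$ plain edges.

For a coloring $z$ and a heavy vertex $v$, define the set of forbidden pairs
$$F_v(z)=\{(vu,a):\ vu\text{ is in the star of }v,\text{ and some edge at }u\text{ other than }vu\text{ has color }a\}.$$
This set does not depend on the colors of the star of $v$. Each edge occurs in at most $h$ of its pairs.

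The *load* of a color $a$ at $v$ is the number of pairs of $F_v(z)$ that contain $a$. A coloring is *balanced* if all loads at all heavy vertices are at most $q/20$. A single load can be as large as $q$, but this is unlikely.

**Lemma 3.2.** *Let $q\ge420h$, and suppose that $G$ has a coloring. A uniformly random coloring is unbalanced with probability at most $nq^2e^{-q/1764}$.*

*Proof.* Fix a heavy vertex $v$, and let $S$ be the set of its light neighbors, so $|S|\le q$. Let $n_a$ be the number of vertices of $S$ that see $a$. The load of $a$ is at most $n_a$. Since $\sum_an_a\le qh$, some color $b$ has $n_b\le h$. Thus a load above $q/20$ at $v$ gives two colors with $n_a-n_b>q/20-q/420=q/21$.

Fix $a\ne b$, and condition on all color classes other than those of $a$ and $b$. The remaining edges form disjoint paths and even cycles. Each component has two proper colorings with $a$ and $b$, and these are chosen uniformly and independently.

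Only the ends of paths contribute to $n_a-n_b$. Hence $n_a-n_b=\sum_P\xi_Pc_P$, where the sum is over the paths, the $\xi_P$ are independent uniform signs, and $|c_P|$ is at most the number of ends of $P$ in $S$. Therefore $\sum_Pc_P^2\le2q$. By Hoeffding's inequality,
$$\Pr[n_a-n_b>q/21]\le\exp\left(-\frac{(q/21)^2}{4q}\right)=e^{-q/1764}.$$
A union bound over $v$, $a$ and $b$ finishes the proof. ∎

A balanced coloring can absorb one more edge.

**Lemma 3.3.** *Let $G$ be $h$-split, let $q\ge\max\{\Delta,420h\}$, and let $e$ be an edge of $G$. Given a balanced coloring of $G-e$, one can find a coloring of $G$ in polynomial time. The procedure gives $e$ some color $c$ and changes at most two other edges, both of which had color $c$.*

*Proof.* Heavy vertices and stars refer to $G-e$. For each heavy end $v$ of $e$, fix a color $a_v$ that $v$ does not see. Call a color $c$ *usable* at an end $v$ of $e$ in either of two cases:

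- $v$ does not see $c$;
- $v$ is heavy, and $c$ is the color of a star edge $vu$ such that $u$ does not see $a_v$.

At most $h+q/20$ colors are unusable at each end, so some $c$ is usable at both. Give $e$ the color $c$. At each end $v$ that saw $c$, recolor the corresponding star edge with $a_v$.

The recolored edges are disjoint, because they had the same color. Neither end of such an edge saw its new color. The result is therefore proper. ∎

## 4 Permutations and Latin Rectangles

Let $P$ be a set of $N$ *positions*, and let $A$ be a set of $N$ colors. A set $F$ of (position, color) pairs is *$t$-sparse* if every position and every color occurs in at most $t$ pairs. Throughout, $t\ge1$ is an integer. The set $F$ may also mention colors outside $A$.

Let $\mu(A,F)$ be the uniform distribution on the bijections $P\to A$ that use no pair of $F$. If $N\ge2t$, such a bijection exists by Hall's theorem, and it can be sampled exactly by Theorem 2.2.

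A pair in $(P\times A)\setminus F$ is *allowed*. For $\mu=\mu(A,F)$ and an allowed pair $(i,a)$, let $\mu^{ia}$ be $\mu$ conditioned on mapping $i$ to $a$. On the remaining positions, this is an instance of size $N-1$ with a $t$-sparse forbidden set.

### 4.1 Changing One Constraint

**Lemma 4.1.** *If $F$ is $t$-sparse and $N>2t$, then $\mu(A,F)$ uses any given pair with probability at most $1/(N-2t)$.*

*Proof.* Let $\sigma$ be a valid bijection with $\sigma(i)=a$. For at least $N-2t$ positions $j$, including $j=i$, both $(j,a)$ and $(i,\sigma(j))$ are allowed. Exchanging the values at $i$ and $j$ then gives a valid bijection. The result determines $j$, as the position of $a$, and hence it determines $\sigma$. ∎

**Lemma 4.2.** *Let $F$ be $t$-sparse, let $N\ge7t+3$, and let $\mu=\mu(A,F)$. If $(i,a)$ and $(i,b)$ are allowed, then $W(\mu^{ia},\mu^{ib})\le12/5$.*

*Proof.* Fix $t$. For $N\ge6t$, let $w_N$ be the largest value of $W(\mu^{ia},\mu^{ib})$ over all instances of size $N$. Regard a bijection as a set of pairs. The distance between $\sigma$ and $\sigma'$ is then $N-|\sigma\cap\sigma'|$, which treats positions and colors symmetrically. Hence $w_N$ also bounds $W(\mu^{ja},\mu^{j'a})$ for two allowed pairs that share a color. Clearly $1\le w_N\le N$.

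Let $N\ge6t+1$ and $a\ne b$. For $j\ne i$, let $Z_j$ be the number of valid bijections from $P\setminus\{i,j\}$ to $A\setminus\{a,b\}$, and let $\nu_j$ be the uniform distribution on them.

Let $J$ be the position of $b$ under $\mu^{ia}$, and let $J'$ be the position of $a$ under $\mu^{ib}$. The law of $J$ is proportional to $Z_j$ on the set of $j$ for which $(j,b)$ is allowed. The law of $J'$ is proportional to the same weights on the set of $j$ for which $(j,a)$ is allowed. Their total variation distance is therefore
$$\theta=\max\{\Pr[(J,a)\in F],\ \Pr[(J',b)\in F]\}\le\frac{t}{N-1-2t}\le\frac14,$$
where we applied Lemma 4.1 to the conditioned instances. Couple $J$ and $J'$ so that they differ with probability $\theta$.

If $J=J'=j$, the rest of each bijection has law $\nu_j$. We take the two rests equal, and the distance is $2$.

Suppose that $J=j\ne j'=J'$. Consider the instance of size $N-1$ on $P\setminus\{i\}$ in which $a$ and $b$ are replaced by a single new color $*$, allowed at every position. Conditioning it on $(j,*)$ gives $\nu_j$, and conditioning it on $(j',*)$ gives $\nu_{j'}$. These conditioned instances can be coupled at expected distance at most $w_{N-1}$. Restoring position $i$ and the colors $a,b$ adds $1$ to the distance.

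Consequently,
$$w_N\le2+\tfrac14(w_{N-1}-1),\qquad\text{that is,}\qquad w_N-\tfrac73\le\tfrac14\left(w_{N-1}-\tfrac73\right).$$
Starting from $w_{6t}\le6t$, we obtain $w_N\le\frac73+6t\cdot4^{-t-3}<\frac{12}5$ for $N\ge7t+3$. ∎

**Corollary 4.3.** *Let $N\ge7t+3$, and let $F$ and $F'$ be $t$-sparse.*

*(a)* $W(\mu(A,F),\mu(A,F'))\le\dfrac{12}{5}\cdot\dfrac{|F\triangle F'|}{N-2t}$.

*(b) For $\mu=\mu(A,F)$ and an allowed pair $(i,a)$, we have $W(\mu,\mu^{ia})\le12/5$.*

*(c) If $|A'|=|A|$, then $W(\mu(A,F),\mu(A',F))\le\frac{12}5|A\setminus A'|$.*

*Proof.* Part (b) follows from Lemma 4.2, because $\mu$ is a mixture of the distributions $\mu^{ib}$.

For (a), pass from $F$ to $F\cap F'$ and then to $F'$, one pair at a time. All intermediate sets are $t$-sparse. It thus suffices to compare $\mu=\mu(A,F)$ with $\mu'=\mu(A,F\cup\{(i,a)\})$ for an allowed pair $(i,a)$. We have $\mu=p\mu^{ia}+(1-p)\mu'$ with $p\le1/(N-2t)$. Since $\mu'$ is a mixture of distributions $\mu^{ib}$, Lemma 4.2 gives $W(\mu,\mu')\le p\,W(\mu^{ia},\mu')\le\frac{12}{5}p$.

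For (c), it suffices to treat $A'=(A\setminus\{a\})\cup\{a'\}$. Add a position $i$ with no forbidden pairs, and use the colors $A\cup\{a'\}$. Conditioning on $(i,a')$ gives $\mu(A,F)$ on $P$, and conditioning on $(i,a)$ gives $\mu(A',F)$. Now apply Lemma 4.2. ∎

### 4.2 Latin Rectangles

A $k\times n$ Latin rectangle is a sequence of $k$ permutations of $[n]$, its rows, no two of which agree in any column. One step of the *row chain* picks a uniformly random row. It replaces that row by a uniformly random permutation that agrees nowhere with the other rows. The uniform distribution is stationary.

**Theorem 4.4.** *Let $k\le n/7$. From any state, the row chain is within total variation distance $\delta$ of uniform after $\lceil25k\log(kn/\delta)\rceil$ steps. An exactly uniform $k\times n$ Latin rectangle can be sampled in expected time polynomial in $n$.*

*Proof.* The case $k=1$ is trivial, so let $t=k-1\ge1$. Then $n\ge7t+7$.

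Consider two rectangles that differ in $D$ cells, of which $D_r$ lie in row $r$. Let $F_r$ and $F'_r$ be the sets of (column, symbol) pairs used outside row $r$ in the two rectangles. Both sets are $t$-sparse, and $|F_r\triangle F'_r|\le2(D-D_r)$.

Update the same row in both rectangles, using Corollary 4.3(a). Since $\sum_r(D-D_r)=tD$ and $n-2t\ge5t$, the expected number of differing cells after the step is at most
$$D+\frac1k\sum_{r=1}^k\left(-D_r+\frac{24}{5}\cdot\frac{D-D_r}{n-2t}\right)\le D\left(1-\frac1{25k}\right).$$
Start one copy from the uniform distribution. As $D\le kn$, the mixing bound follows.

Each step samples a perfect matching in an $(n-k+1)$-regular bipartite graph, so Theorem 2.2 applies. Cyclic shifts give an initial rectangle, and the transition matrix can be computed by exhaustive enumeration. Lemma 2.1 gives the exact sampler. ∎

## 5 Sampling Edge Colorings

In this section $G$ is $h$-split and has at least one edge. We assume
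$$q\ge\max\{\Delta,\ C(h+\log n)\},\tag{1}$$
where $C\ge4000$ is a sufficiently large absolute constant. Put $\varepsilon=h/q\le1/4000$ and $t=\lfloor q/10\rfloor$.

Two difficulties arise that are absent for Latin rectangles. An edge between two heavy vertices may be impossible to recolor without changing both stars. Moreover, one color may be forbidden on most edges of a star, so that Corollary 4.3 does not apply. We deal with the first by a swap, and with the second by freezing that color.

### 5.1 The Markov Chain

A color is *crowded* at a heavy vertex $v$ if its load exceeds $q/10$. Let $B_v(z)$ be the set of these colors. Since $|F_v(z)|\le qh$, we have $|B_v(z)|\le10h$. Let $A_v(z)$ be the set of colors that appear on no plain edge at $v$.

An *item* is a heavy vertex or a plain edge. Let $M\le n+m$ be the number of items.

**Algorithm 1: one step from the coloring $z$**

1. Choose an item uniformly at random.
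2. **Star move.** If the item is a heavy vertex $v$, freeze the star edges whose colors lie in $B_v(z)$. Recolor the other star edges, uniformly among all proper choices that use only colors from $A_v(z)\setminus B_v(z)$.
3. **Swap move.** If the item is a plain edge $e$ of color $a$, choose $b\in[q]$ uniformly. Give $e$ the color $b$. For each heavy end $v$ of $e$ whose star has an edge of color $b$, give that edge the color $a$. Keep the result if it is proper, and otherwise keep $z$.

**Lemma 5.1.** *The uniform distribution on colorings is stationary for Algorithm 1. A step can be simulated exactly in expected time $\mathrm{poly}(n,q)$.*

*Proof.* An accepted swap is undone by choosing the same edge and the color $a$, so swap moves are symmetric. The sets $A_v$, $B_v$ and $F_v$ do not depend on the colors of the star of $v$. A star move therefore resamples uniformly within a class of a fixed partition of the colorings. Both moves preserve the uniform distribution.

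For a star move, let $N=|A_v\setminus B_v|\ge q-11h\ge7t+3$. There are at most $N$ unfrozen star edges, since they currently have distinct colors from $A_v\setminus B_v$. Add dummy positions with no forbidden pairs to obtain exactly $N$ positions.

On the colors of $A_v\setminus B_v$, the set $F_v$ is $t$-sparse. Every valid choice for the real edges has the same number of extensions to the dummy positions. The move is thus a sample from the corresponding distribution $\mu$, with the dummy positions discarded. Theorem 2.2 applies. ∎

For colorings $z$ and $z'$, let $D_1$ and $D_2$ be the numbers of mixed and plain edges on which they disagree. Define
$$\rho(z,z')=D_1+28D_2.$$
In the next lemma only one of the two colorings has to be balanced.

**Lemma 5.2.** *Let $z$ be balanced and let $z'$ be any coloring. One step from $z$ and one step from $z'$ can be coupled so that the expected new distance is at most $\left(1-\frac1{8M}\right)\rho(z,z')$.*

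*Proof.* Put $D=D_1+D_2$, and define
$$\Phi=\sum_{v\text{ heavy}}|F_v(z)\triangle F_v(z')|,\qquad\beta=\sum_{v\text{ heavy}}|B_v(z')|.$$

Every pair $(vu,a)$ counted by $\Phi$ comes from a disagreeing edge at $u$ that has color $a$ in one of the two colorings. A disagreeing edge has at most two light ends and exactly two colors, and a light vertex has at most $h$ neighbors. This bounds $\Phi$.

A color in $B_v(z')$ has load above $q/10$ in $z'$ and at most $q/20$ in $z$. It therefore contributes more than $q/20$ to $\Phi$. Together these observations give
$$\Phi\le4hD,\qquad\beta\le20\Phi/q\le80\varepsilon D.\tag{2}$$

Both copies choose the same item and, in a swap move, the same color $b$. We sum the expected change of $\rho$ over all items.

*Star moves.* Fix a heavy vertex $v$. Write $A,F$ for $A_v(z),F_v(z)$, and write $A',F',B'$ for $A_v(z'),F_v(z'),B_v(z')$. No color is crowded in $z$, and $|A|=|A'|$. Pad the star with dummy positions to size $|A|$. The move from $z$ has law $\mu(A,F)$. We transform this law into the law of the move from $z'$ in four stages.

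1. Replace $F$ by $F\cap F'$.
2. Replace $A$ by $A'$.
3. Process the colors $a\in A'\cap B'$ one at a time. If a star edge has color $a$ in $z'$, condition on that edge receiving $a$. This pair is allowed, because it is not in $F'$. Otherwise condition on a fresh dummy position receiving $a$. There are enough dummy positions, since their number equals the number of colors of $A'$ unused by the star in $z'$.
4. On the remaining positions and colors, replace $F\cap F'$ by $F'$.

Every instance that occurs has a $t$-sparse forbidden set and size at least $q-11h\ge7t+3$. Also, $\frac{12}5/(q-11h-2t)\le4/q$. By Corollary 4.3, the two new stars can be coupled so that their expected number of disagreements is at most
$$\frac4q|F\triangle F'|+3|A\setminus A'|+3|B'|.$$

Here $|A\setminus A'|$ is at most the number of disagreeing plain edges at $v$. The old disagreements in the star are erased. By (2), all star moves together contribute at most
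$$-D_1+\frac{4\Phi}{q}+6D_2+3\beta\ \le\ -D_1+6D_2+256\varepsilon D.\tag{3}$$

*When a swap is rejected.* Let $e$ be a plain edge of color $a$ in a coloring $y$, and let $b\ne a$. The swap is rejected exactly when one of the following holds.

- **(R1)** The color $b$ appears on a plain edge at a heavy end of $e$, or on any edge at a light end of $e$.
- **(R2)** At a heavy end $v$ of $e$, a star edge $vu$ has color $b$, and $(vu,a)\in F_v(y)$.

At most $2h$ colors $b$ satisfy (R1). The number satisfying (R2) is at most the sum of the loads of $a$ at the heavy ends of $e$. In each copy, a swap changes only $e$ and at most two mixed edges.

*Swaps at disagreeing edges.* Let $z(e)\ne z'(e)$. Call $e$ *exceptional* if $z'(e)$ is crowded in $z'$ at a heavy end of $e$. That end and that color determine $e$, so at most $\beta$ edges are exceptional.

If $e$ is not exceptional, the number of colors $b$ rejected in at least one copy is at most
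$$4h+2\cdot\frac q{20}+2\cdot\frac q{10}\le\frac q2.$$
For every other $b$, the edge $e$ ends with color $b$ in both copies. Whether or not $e$ is exceptional, at most four new disagreements appear on mixed edges. These moves therefore contribute at most
$$4D_2-14(D_2-\beta)\ \le\ -10D_2+1120\varepsilon D.\tag{4}$$

*Swaps at agreeing edges.* Let $z(e)=z'(e)=a$. By (R1) and (R2), the two copies make the same change, and $\rho$ stays the same, unless one of the following holds.

- Some edge at an end of $e$ has color $b$ in exactly one copy. A disagreeing edge has two ends and two colors, and each end lies on at most $h$ plain edges. This case accounts for at most $4hD$ pairs $(e,b)$.
- At a heavy end $v$ of $e$, a star edge $vu$ has color $b$ in both copies, and $(vu,a)\in F_v(z)\triangle F_v(z')$. The pair $(vu,a)$ determines $b$. It also determines $e$, as the edge of color $a$ at $v$. This case accounts for at most $\Phi\le4hD$ pairs $(e,b)$.

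Given $e$, each color $b$ is chosen with probability $1/q$. A swap raises $\rho$ by at most $28+4=32$. These moves therefore contribute at most
$$32\cdot\frac{8hD}{q}=256\varepsilon D.\tag{5}$$

Add (3), (4) and (5), and use $1632\varepsilon\le1/2$. The total is at most
$$-D_1-4D_2+1632\varepsilon D\ \le\ -\tfrac12D_1-\tfrac72D_2\ \le\ -\tfrac18\rho(z,z').$$
Each item is chosen with probability $1/M$, and the lemma follows. ∎

**Theorem 5.3.** *Suppose that $G$ is $h$-split, satisfies (1), and has a coloring. Then Algorithm 1 mixes in $T=\lceil8M\log(224m)\rceil$ steps.*

*Proof.* Let $X_0$ be uniform and let $Y_0$ be arbitrary. Use the coupling of Lemma 5.2 whenever $X_s$ is balanced, and independent steps otherwise. Every $X_s$ is uniform.

Let $\mathcal E_s$ be the event that $X_0,\dots,X_{s-1}$ are all balanced. Since $\rho\le28m$, induction on $s$ gives
$$\mathbb E\big[\rho(X_s,Y_s)\,\mathbf 1_{\mathcal E_s}\big]\le28m\left(1-\frac1{8M}\right)^s.$$
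By Lemma 3.2,
$$\Pr[X_T\ne Y_T]\le\frac18+T\,nq^2e^{-q/1764}.$$
Here $T$ is polynomial in $n$, while (1) gives $n\le e^{q/C}$ and $q\ge C$. For sufficiently large $C$, the last term is at most $1/8$. ∎

### 5.2 Exact Sampling and Counting

**Theorem 5.4.** *There is an absolute constant $C$ with the following property. Let $G$ be $h$-split and let $q\ge\max\{\Delta,C(h+\log n)\}$. Then:*

*(a) $G$ has a proper $q$-edge-coloring, and an exactly uniform one can be sampled in expected time $\mathrm{poly}(n,q)$.*

*(b) For every $\delta\in(0,1)$, the number of such colorings can be approximated within a factor $1\pm\delta$, with probability at least $3/4$, in time $\mathrm{poly}(n,q,1/\delta)$.*

*Proof.* Add the edges of $G$ one at a time, obtaining graphs $G_0\subset G_1\subset\dots\subset G_m=G$ on the same vertex set. All of them are $h$-split and satisfy (1). By Lemma 3.2, for large $C$, at least half of the colorings of each $G_i$ are balanced.

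(a) The graph $G_0$ has exactly one coloring. Suppose that a coloring of $G_i$ is known. The transition matrix of Algorithm 1 can be computed by exhaustive enumeration. By Lemma 5.1, Theorem 5.3 and Lemma 2.1, we can therefore sample uniform colorings of $G_i$ in expected polynomial time.

Sample until the result is balanced, and apply Lemma 3.3 to obtain a coloring of $G_{i+1}$. After $m$ rounds we have a coloring of $G$, and hence an exact sampler for $G$.

(b) Let $Z_i$ be the number of colorings of $G_i$, and let $e$ be the edge of $G_{i+1}$ that is not in $G_i$. For a uniform coloring of $G_i$, count the colors seen by neither end of $e$. This random variable lies in $[0,q]$ and has mean $Z_{i+1}/Z_i$.

Lemma 3.3 maps the balanced colorings of $G_i$ to colorings of $G_{i+1}$. The original coloring can be recovered from its image and the set of at most two changed edges. Thus each image has at most $(m+1)^2$ preimages, and
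$$\frac{Z_{i+1}}{Z_i}\ge\frac1{2(m+1)^2}.$$

By Hoeffding's inequality, polynomially many samples estimate each ratio within a factor $1\pm\delta/(4m)$, with failure probability at most $1/(8m)$. The product of the estimates approximates $Z_m$ as required. Stopping after eight times the bound on the expected running time adds at most $1/8$ to the failure probability. ∎

### 5.3 Power Law Networks

A graph is *power law bounded*, with exponent $\alpha>1$ and shift $\tau\ge0$, if for every integer $d\ge0$ the number of vertices with degree in $[2^d,2^{d+1})$ is at most
$$c_1n(\tau+1)^{\alpha-1}\sum_{i=2^d}^{2^{d+1}-1}(i+\tau)^{-\alpha},$$
where $c_1$ is a constant [2, Definition 3.1].

**Corollary 5.5.** *For fixed $\alpha$ and $c_1$ there is a constant $C'$ such that the conclusions of Theorem 5.4 hold for every such graph whenever*
$$q\ge\max\{\Delta,\ C'n^{1/\alpha}(\tau+1)^{1-1/\alpha}\}.$$
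*In particular, suppose that $\tau=n^{o(1)}$ and $\Delta\ge n^{1/\alpha+\gamma}$ for a fixed $\gamma>0$. Then, for large $n$, they hold for every $q\ge\Delta$.*

*Proof.* By [2, Lemma 3.2], at most $Kn(\tau+1)^{\alpha-1}k^{1-\alpha}$ vertices have degree at least $k$, where $K$ depends only on $\alpha$ and $c_1$. Choose the least positive integer $h$ with $h^\alpha\ge Kn(\tau+1)^{\alpha-1}$. Then at most $h$ vertices are heavy, so the graph is $h$-split. Since $\log n=O(n^{1/\alpha})$, condition (1) holds for a suitable $C'$. ∎
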